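\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cp}{\mathbb C_+}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title{Singular inner functions and multipliers of $\ell^p_A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{\underline{ABSTRACT}}
\end{center}
Let $\ell^p_A$ be the space of analytic functions on the unit disc with $p$-summable Taylor coefficients, and let $\mathcal M_p$ be its algebra of pointwise multipliers. For $1<p<\infty$, $p\ne2$, we prove that
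\[
\exp\left(-\int_\T\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta)\right)\notin\mathcal M_p
\]
for every nonzero positive singular measure $\sigma$. This answers the question, left open by the work of Vinogradov, Verbitskii and Lebedev, of whether $\mathcal M_p$ contains a singular inner function. More generally, an inner multiplier continues analytically across every boundary point at which its zeros do not accumulate. In the upper half-plane, the only zero-free inner functions that are Fourier multipliers of $L^p(\R)$ are the exponentials $ce^{i\beta z}$. The proof starts by testing a multiplier against Hadamard gap series.

\begin{flushleft}
{\bf Keywords:} Singular inner function. Fourier multiplier. Hadamard gap series. Riesz projection.\\[4pt]
{\bf MSC 2020:} 30J15, 42A45, 42A55.
\end{flushleft}

\section{Introduction}

We write $\D$ for the open unit disc, $\T$ for the unit circle and $\Cp$ for the upper half-plane. For $1\le p<\infty$, the space $\ell^p_A$ consists of the functions $f(z)=\sum_{n\ge0}a_nz^n$ on $\D$ with
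\[
\|f\|_{\ell^p_A}=\Bigl(\sum_{n=0}^\infty|a_n|^p\Bigr)^{1/p}<\infty .
\]
Its multiplier algebra is
\[
\mathcal M_p=\{u:\ uf\in\ell^p_A\ \text{for all}\ f\in\ell^p_A\},
\]
with the operator norm. One has $\mathcal M_1=\ell^1_A$, $\mathcal M_2=H^\infty$, and $\mathcal M_p=\mathcal M_{p'}\subset H^\infty$ for $1<p<\infty$, where $1/p+1/p'=1$. Accounts of the theory are given in \cite{CMR1,CMR2}.

A bounded analytic function is inner if its boundary values have modulus one almost everywhere. Up to a unimodular constant, an inner function on $\D$ is a product $BS_\sigma$, where $B$ is a Blaschke product, $\sigma$ is a finite positive singular measure on $\T$, and
\[
S_\sigma(z)=\exp\left(-\int_\T\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta)\right).
\]
For $\sigma\ne0$, the function $S_\sigma$ is called a singular inner function.

All inner functions belong to $\mathcal M_2$, whereas only finite Blaschke products belong to $\mathcal M_1$. For the other exponents, Vinogradov \cite{Vi} showed that $\mathcal M_p$ contains infinite Blaschke products. Verbitskii \cite{Ve} studied Blaschke products with zeros in a Stolz angle, and showed that $S_\sigma\notin\mathcal M_p$ when $\sigma$ is a point mass. Lebedev \cite{L1,L2} excluded singular inner functions whose spectrum is too thin. These works leave the following question, which is also discussed in \cite{CMR1,CMR2}:
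\begin{center}
\emph{Does $\mathcal M_p$ contain a singular inner function for some $p\neq2$?}
\end{center}
As far as we know, it has remained open.

We show that the answer is negative, with no assumption on the measure. In fact, for $1<p<\infty$, $p\ne2$, Theorem \ref{th:disc} gives
\[
BS_\sigma\in\mathcal M_p\quad\Longrightarrow\quad \supp\sigma\subset\overline{\{z\in\D:B(z)=0\}} .
\]
This is deduced from a result on the line, Theorem \ref{th:line}: for a zero-free inner function $\Theta$ on $\Cp$,
\[
\Theta\ \text{is a Fourier multiplier of}\ L^p(\R)\quad\Longleftrightarrow\quad \Theta(z)=ce^{i\beta z},\quad |c|=1,\ \beta\ge0 .
\]

Our starting point is the recent paper of Guo and Tang \cite{GT}. They disproved a conjecture of Galanopoulos, Girela, Pel\'aez and Siskakis \cite{GGPS} on generalized Hilbert operators by turning it into a multiplier problem and testing with a Hadamard gap series. By Paley's theorem the pieces on one side of the inequality add up in $\ell^2$, while those on the other side add up in $\ell^p$. For $p>2$ the discrepancy is measured by the exponent
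\[
\frac1{t_p}=\frac12-\frac1p .
\]
We apply this comparison to the local Fourier coefficients of a Fourier multiplier. It shows that, over \emph{all} intervals of a given length, only $O(s^{-t_p})$ frequencies can carry a coefficient larger than $s$. Hence, among many intervals of equal length, there are two on which the multiplier looks almost the same.

This fact is used in two ways. If gaps in the support of the singular measure are frequent, we choose the two intervals so that the reflection of one in the other falls into a gap. Iteration reproduces a piece of the symbol of the Riesz projection on $\T^n$, whose norm grows exponentially with $n$. If gaps are scarce, we instead produce arbitrary sign patterns on an $n$-dimensional progression.

Several ingredients have earlier sources. The square function argument in Proposition \ref{pro:paley} is of the same kind as Meyer's lemma in \cite{Fe}. Lemma \ref{lem:three} combines an averaging argument of Herz \cite{He} with the fact that the Riesz projection is not a contraction, which was amplified by tensor products in \cite{Eb}. Proposition \ref{pro:flip} adapts to sequences of multipliers the method by which Lebedev and Olevskii \cite{LO1,LO2} proved essential continuity of multipliers. Lemma \ref{lem:limit}(ii) is a form of the oscillatory integral obstruction behind the known negative results.

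Section 2 fixes notation and lists the classical tools. Section 3 contains the restrictions that hold for general multipliers. In Section 4 we study a zero-free inner multiplier near the gaps of its measure, and in Section 5 we prove the main theorems.

The letter $C$ stands for positive constants, which may differ from line to line.

\section{Preliminaries}

Lebesgue measure on $\R$ is written $|E|$, and $m$ is normalized arc length on $\T$. Dyadic intervals have the form $[k2^l,(k+1)2^l)$ with $k,l\in\Z$. For a bounded interval $I$, $cI$ is the open concentric interval of length $c|I|$. However, $2I_1-I_2$ always means $\{2x-x':x\in I_1,\ x'\in I_2\}$. An \emph{arc} is a nonempty open arc of $\T$.

For a measurable set $E\subset\R$ and $0<t\le1$, let $E^{[t]}$ be the union of $E$ and of all intervals $I$ with $|E\cap I|>t|I|$. The Hardy--Littlewood maximal theorem gives
\begin{equation}\label{eq:max}
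|E^{[t]}|\le 3|E|/t .
\end{equation}
For $u\in\R^d$, let $\|u\|$ be the distance from $u$ to $\Z^d$ in the maximum norm. We use the Bohr sets
\[
\cB(\xi,\theta)=\{t\in\R:\ |t|<\theta,\ \|t\xi\|<\theta\},\qquad \xi\in\R^d,\quad 0<\theta<1/8 .
\]
For $d=0$ the second condition is void.

Put $\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$. The algebra $M_p(\R)$ consists of those $b\in L^\infty(\R)$ for which $T_bf=(b\widehat f)^\vee$ is bounded on $L^p(\R)$, and $\|b\|_{M_p}=\|T_b\|$. This norm is invariant under affine changes of variable, and
\[
\|b\|_\infty\le\|b\|_{M_p}=\|b\|_{M_{p'}} .
\]
By Stechkin's theorem, functions of bounded variation on $\R$ belong to $M_p(\R)$ for $1<p<\infty$. See \cite{EG} for these facts.

\begin{lemma}\label{lem:transfer}
If $1<p<\infty$ and $u\in\mathcal M_p$, then $u(e^{2\pi ix})\in M_p(\R)$.
\end{lemma}

\begin{proof}
Let $u(z)=\sum u_nz^n$. Every finitely supported sequence on $\Z$ has a translate supported on the nonnegative integers, so convolution with $(u_n)$ is bounded on $\ell^p(\Z)$. Apply this to the sequences $(f(x-k))_{k\in\Z}$ and integrate over $0\le x<1$. It follows that $f\mapsto\sum u_nf(\cdot+n)$ is bounded on $L^p(\R)$. The symbol of this operator is $u(e^{2\pi ix})$.
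\end{proof}

Let $\varphi(x)=\int_0^1e^{2\pi ix\xi}d\xi$. Then $\varphi\in L^r(\R)$ for all $r>1$, $\|\varphi\|_2=1$, and Parseval's identity gives $\sum_{n\in\Z}|\varphi(x-n)|^2=1$. The next three estimates are classical; see \cite[Chapter V]{Zy}, \cite[Lecture 20]{Lev} and \cite[Chapter VIII]{St}, respectively.

\begin{lemma}\label{lem:classical}
Let $1<p<\infty$, and let $(a_k)$ be finitely supported.

(i) (Paley) $\bigl\|\sum_{k\ge1} a_k\zeta^{2^k}\bigr\|_{L^p(\T)}\le C_p\bigl(\sum|a_k|^2\bigr)^{1/2}$.

(ii) (Plancherel--P\'olya) $\bigl\|\sum_{k\in\Z} a_k\varphi(\cdot-k)\bigr\|_{L^p(\R)}\le C_p\bigl(\sum|a_k|^p\bigr)^{1/p}$.

(iii) (van der Corput) If $G$ is real and smooth on a bounded open interval $I$ and $G''\ge\mu>0$ there, then $\bigl|\int_Ie^{iG}\bigr|\le8\mu^{-1/2}$.
\end{lemma}

We use standard facts on bounded analytic functions from \cite{Ga}. If $F$ is analytic on $\Cp$ and $0<|F|\le1$, then $F=e^{iG}$ with
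\begin{equation}\label{eq:herglotz}
G(z)=c+\beta_Fz+\int_\R\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)d\tau_F(t),
\end{equation}
where $c\in\R$, $\beta_F\ge0$, and $\tau_F$ is a positive measure integrating $(1+t^2)^{-1}$. Thus $h_F=-\log|F|$ is given by
\[
h_F(x+iy)=\beta_Fy+\int_\R\frac{y\,d\tau_F(t)}{(x-t)^2+y^2}.
\]
The measure $\tau_F$ is the vague limit of $\pi^{-1}h_F(x+iy)\,dx$ as $y\to0$, and $F$ is inner exactly when $\tau_F$ is singular. A \emph{gap} of $\tau_F$ is a component of $\R\setminus\supp\tau_F$. Endpoints of gaps are understood to be finite.

For an inner function $\Theta$ on $\Cp$ and $x\in\R$, we let $\Theta(x)$ be the vertical limit if it exists, and $0$ otherwise. For an arc $\Gamma$ we put $\Theta^{-1}\Gamma=\{x\in\R:\Theta(x)\in\Gamma\}$. The harmonic measure of $\Cp$ at $z$ is denoted by $P_z$.

\begin{lemma}\label{lem:harm}
If $\Theta$ is inner on $\Cp$, $\Gamma$ is an arc and $z\in\Cp$, then
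\begin{align}
\int_\R|\Theta-\Theta(z)|^2\,dP_z&=1-|\Theta(z)|^2,\label{eq:var}\\
1-|\Theta(z)|&\le C_\Gamma\,P_z(\Theta^{-1}\Gamma).\label{eq:arc}
\end{align}
\end{lemma}

\begin{proof}
Expanding the square gives \eqref{eq:var}. Let $U(w)$ be the harmonic measure at $w\in\D$ of a nondegenerate closed subarc of $\Gamma$. Then $1-|w|\le C_\Gamma U(w)$. The function $U\circ\Theta$ is harmonic, is bounded by one, and has boundary value zero almost everywhere outside $\Theta^{-1}\Gamma$. This gives \eqref{eq:arc} for nonconstant $\Theta$, and the constant case is trivial.
\end{proof}

\section{Gap series and the local structure of a multiplier}

In this section and the next we fix $2<p<\infty$ and $A\ge1$, and set
\[
\cU=\{b\in M_p(\R):\ \|b\|_{M_p}\le A,\ \|b\|_\infty\le1\}.
\]
The Fourier coefficients of $b$ on the interval $[a,a+\delta]$ are
\[
c_n(a,\delta)=\int_0^1b(a+\delta x)e^{-2\pi inx}\,dx,\qquad n\in\Z .
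\]

\begin{proposition}\label{pro:paley}
There is $A_1=A_1(p,A)$ such that the following hold for all $b\in\cU$ and $\delta>0$.

(i) $\sum_n|c_n(a,\delta)|^{p'}\le A_1$ for every $a\in\R$.

(ii) For $s>0$, the set $\Sigma(\delta,s)=\{n:\sup_{a\in\R}|c_n(a,\delta)|>s\}$ has at most $A_1s^{-t_p}$ elements.
\end{proposition}

\begin{proof}
By dilation we may take $\delta=1$. Put $\varphi_{a,n}(x)=e^{2\pi iax}\varphi(x-n)$. By Plancherel's theorem,
\[
c_n(a,1)=\langle T_b\varphi_{a,n},\varphi_{a,0}\rangle .
\]
Lemma \ref{lem:classical}(ii) gives $|\sum_na_nc_n(a,1)|\le C_pA\|\varphi\|_{p'}(\sum|a_n|^p)^{1/p}$, and (i) follows by duality.

Let $n_1,\dots,n_N$ be distinct elements of $\Sigma(1,s)$. Choose $a_k\in\R$ and $\epsilon_k\in\T$ with $\epsilon_kc_{n_k}(a_k,1)>s$. Consider the Hadamard gap series
\[
f_\zeta=\sum_{k=1}^N\epsilon_k\varphi_{a_k,n_k}\,\zeta^{2^k},\qquad g_\zeta=\sum_{k=1}^N\varphi_{a_k,0}\,\zeta^{2^k},\qquad\zeta\in\T .
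\]
Since $\sum_k|\varphi(x-n_k)|^2\le1$ and $p>2$, Paley's theorem yields
\[
\int_\T\|f_\zeta\|_p^p\,dm\le C\int_\R\Bigl(\sum_k|\varphi(x-n_k)|^2\Bigr)^{p/2}dx\le CN,
\qquad
\int_\T\|g_\zeta\|_{p'}^{p'}\,dm\le CN^{p'/2}.
\]
By orthogonality and H\"older's inequality,
\[
Ns<\int_\T\langle T_bf_\zeta,g_\zeta\rangle\,dm(\zeta)\le CAN^{1/p}N^{1/2}.
\]
Thus $N^{1/t_p}\le CA/s$.
\end{proof}

\begin{corollary}\label{cor:compact}
For every $\eps>0$ there are $m_0,d\in\mathbb N$ and $0<\theta<\min(\eps,1/8)$, depending only on $\eps,p,A$, such that each $b\in\cU$ has the following properties.

(i) For any $\delta>0$ and $x_1,\dots,x_{m_0}\in\R$, there are $k\ne l$ with
\[
\int_{-3\delta}^{3\delta}|b(x_k+t)-b(x_l+t)|^2\,dt\le\eps\delta .
\]

(ii) There is $\xi\in\Z^d$ such that $\int_{1/4}^{3/4}|b(x+t)-b(x)|\,dx\le\eps$ for all $t\in\cB(\xi,\theta)$.
\end{corollary}

\begin{proof}
By Proposition \ref{pro:paley}(i), for all $a$ and $\delta$,
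\[
\sum_{n\notin\Sigma(\delta,s)}|c_n(a,\delta)|^2\le A_1s^{2-p'} .
\]
Fix $s$ so that the right side is small in terms of $\eps$. The vectors $(c_n(x_k-3\delta,6\delta))_{n\in\Sigma(6\delta,s)}$ lie in the unit ball of a Hilbert space of dimension at most $A_1s^{-t_p}$. If $m_0$ is large, two of them are as close as we wish, and Parseval's identity gives (i).

For (ii), let $\xi$ list the elements of $\Sigma(1,s)$, followed by zeros if necessary. For $t\in\cB(\xi,\theta)$, the square of the integral is at most
\[
\sum_n|c_n(0,1)|^2|e^{2\pi int}-1|^2\le4\pi^2\theta^2+4A_1s^{2-p'} .\qedhere
\]
\end{proof}

The next lemma supplies the test that a singular inner function will fail. For periodic symbols, the operator in it is the Hadamard product with a combination of three Cauchy kernels.

\begin{lemma}\label{lem:three}
There are real numbers $w_{-1},w_0,w_1$, depending only on $p$, such that $w_0+w_1>1$ and
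\[
\cT_vb(x)=w_{-1}b(x-v)+w_0b(x)+w_1b(x+v)
\]
is a contraction of $M_p(\R)$ for every $v\in\R$.
\end{lemma}

\begin{proof}
For real $s$, expansion of $(1+u)^{p/2}(1+\bar u)^{p/2}$ gives, as $r\to0^+$,
\[
\|1+r\zeta-rs\bar\zeta\|_{L^p(\T)}^p=1+r^2\Bigl(\frac{p^2}4(1+s^2)-\frac{p(p-2)}2s\Bigr)+O(r^3).
\]
The bracket equals $p^2/4$ for $s=0$, and equals $p-1<p^2/4$ for $s=1-2/p$. So there is $\phi(\zeta)=\phi_{-1}\bar\zeta+\phi_0+\phi_1\zeta$ with real coefficients such that
\[
\|\phi\|_p=1<\|\phi_0+\phi_1\zeta\|_p .
\]
Let $\psi$ be the unit vector of $L^{p'}(\T)$ that norms $\phi_0+\phi_1\zeta$. Its Fourier coefficients are real. Put $w_k=\phi_k\widehat\psi(k)$, so that $w_0+w_1=\|\phi_0+\phi_1\zeta\|_p>1$.

Let $e_v(x)=e^{2\pi ivx}$. Since $T_{b(\cdot+v)}f=\overline{e_v}\,T_b(e_vf)$, we have
\[
T_{\cT_vb}f(x)=\int_\T\overline{\psi(\zeta e_v(x))}\;T_b\bigl(\phi(\zeta e_v)f\bigr)(x)\,dm(\zeta).
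\]
H\"older's inequality in $\zeta$ and Fubini's theorem give
\[
\|T_{\cT_vb}f\|_p^p\le\int_\T\|T_b(\phi(\zeta e_v)f)\|_p^p\,dm(\zeta)\le\|b\|_{M_p}^p\|f\|_p^p .\qedhere
\]
\end{proof}

We set $\Lambda=w_0+w_1$ and $W=|w_{-1}|+|w_0|+|w_1|$, so $W\ge\Lambda>1$. If $\Theta\in\cU$ is inner, then $\cT_{v_1}\cdots\cT_{v_n}\Theta$ is an analytic function bounded by $A$ on $\Cp$. Therefore
\begin{equation}\label{eq:test}
|\cT_{v_1}\cdots\cT_{v_n}\Theta(x)|\le A
\end{equation}
whenever $\Theta$ has vertical limits at all the points $x+k\cdot v$, $k\in\{-1,0,1\}^n$.

\begin{proposition}\label{pro:flip}
Let $\Theta_j\in\cU$, $j\ge1$, be inner functions. Then there are an arc $\Gamma$, numbers $d$ and $\theta$, and sequences $\xi_j\in\R^d$ and $x_j\in[1/4,3/4]$ such that
\[
\liminf_{j\to\infty}\bigl|(x_j+\cB(\xi_j,\theta))\cap\Theta_j^{-1}\Gamma\bigr|=0 .
\]
If $\Theta_j$ does not depend on $j$, then $\xi_j$ can be taken independent of $j$.
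\end{proposition}

\begin{proof}
Suppose that all these lower limits are positive. Fix $n$ with $W^n>2A$ and let $V=\{-1,0,1\}^n$. For $k\in V$, choose $\epsilon_k=\pm1$ with $\epsilon_kw_{k_1}\cdots w_{k_n}\ge0$, and put
\[
g_k(\zeta)=(\epsilon_k\re\zeta-1/2)_+,\qquad\chi(x)=(1/4-|x-1/2|)_+ .
\]
Given $V'\subset V$, let $f_{k,j}=\chi\cdot(g_k\circ\Theta_j)$ for $k\in V'$, and $f_{k,j}=\chi$ for $k\notin V'$. Define
\[
\mathcal I_j(V')=\int_{[-1/2,1/2]^n}\int_\R\prod_{k\in V}f_{k,j}(x+k\cdot v)\,dx\,dv .
\]
We claim that $\liminf_j\mathcal I_j(V')>0$ for every $V'$. This is clear for $V'=\emptyset$. Assume it for $V'$, and let $l\in V\setminus V'$. A translation in $x$ gives $\mathcal I_j(V')=\int\Psi_j$, where
\[
\Psi_j(x)=\chi(x)\int_{[-1/2,1/2]^n}\prod_{k\ne l}f_{k,j}(x+(k-l)\cdot v)\,dv .
\]
Hence there are $c>0$ and $x_j\in[1/4,3/4]$ with $\Psi_j(x_j)\ge c$ for large $j$.

For $k\ne l$, the distribution of $(k-l)\cdot v$ has density at most one. Also $\chi$ and $g_k$ are Lipschitz and bounded by one. It follows that, for all $x$ and $t$,
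\[
|\Psi_j(x+t)-\Psi_j(x)|\le C_n\Bigl(|t|+\int_{1/4}^{3/4}|\Theta_j(y+t)-\Theta_j(y)|\,dy\Bigr).
\]
By Corollary \ref{cor:compact}(ii), $\Psi_j\ge c/2$ on a set $x_j+\cB(\xi_j,\theta)$ for large $j$. Here $d$ and $\theta$ are fixed, and $\xi_j$ depends only on $c$, $n$ and $\Theta_j$. Taking $\Gamma=\{\zeta\in\T:g_l(\zeta)>1/4\}$, we obtain
\[
\mathcal I_j(V'\cup\{l\})=\int\Psi_j\cdot(g_l\circ\Theta_j)\ge\frac c8\,\bigl|(x_j+\cB(\xi_j,\theta))\cap\Theta_j^{-1}\Gamma\bigr| .
\]
The claim follows by induction.

Thus $\mathcal I_j(V)>0$ for some $j$, and there are $x,v$ with $\epsilon_k\re\Theta_j(x+k\cdot v)>1/2$ for all $k\in V$. Then
\[
\re\cT_{v_1}\cdots\cT_{v_n}\Theta_j(x)\ge W^n/2>A,
\]
contrary to \eqref{eq:test}. If $\Theta_j$ is independent of $j$, the argument uses only constant sequences $(\xi_j)$, which proves the last assertion.
\end{proof}

\section{The gaps of the singular measure}\label{sec:gaps}

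Throughout this section we assume that
\begin{equation}\label{eq:standing}
\Theta\in\cU\ \text{is inner and zero-free, and}\ \tau=\tau_\Theta\neq0 .
\end{equation}
This will be shown to be impossible in Section \ref{sec:main}. Write $h=h_\Theta$. For an interval $I$ with centre $x_I$, put $h(I)=h(x_I+i|I|)$, and define $h_F(I)$ in the same way.

For a dyadic interval $Q=[a,a+\delta)$, let $\Theta_Q(z)=\Theta(a+\delta z)$ and $Q(E)=a+\delta E$. Then $\Theta_Q\in\cU$, and its measure is $E\mapsto\tau(Q(E))/\delta$. We say that a sequence $(Q_j)$ of dyadic intervals \emph{has limit} $F$ if $h(Q_j)$ is bounded and $\Theta_{Q_j}\to F$ locally uniformly in $\Cp$. By Montel's theorem, any sequence with $h(Q_j)$ bounded has a subsequence with a limit. A limit $F$ satisfies $0<|F|\le1$, but it need not be inner. The measures of $\Theta_{Q_j}$ converge vaguely to $\tau_F$, and the boundary functions converge weak$^*$ in $L^\infty(\R)$.

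\begin{lemma}\label{lem:limit}
Let $(Q_j)$ have limit $F$.

(i) If $O$ is a bounded open interval with $\tau_F(O)>0$, then $\liminf_j|O\cap\Theta_{Q_j}^{-1}\Gamma|>0$ for every arc $\Gamma$.

(ii) There is $K_0=K_0(p,A)$ such that $\limsup_{y\to0}h_F(x_0+iy)\le K_0$ at every endpoint $x_0$ of a gap of $\tau_F$. In particular, $\tau_F(\{x_0\})=0$.
\end{lemma}

\begin{proof}
If the lower limit in (i) is zero, then \eqref{eq:arc} gives $1-|F(z)|\le C_\Gamma P_z(\R\setminus O)$. So $h_F(x+iy)\to0$ locally uniformly on $O$ as $y\to0$, and $\tau_F(O)=0$.

For (ii), we assume that $x_0=0$ and that $(-a,0)$ lies in the gap; the other case is symmetric. On the gap, the function $G$ in \eqref{eq:herglotz} is real and smooth, and $G''(x)=2\int(t-x)^{-3}d\tau_F(t)$. The function
\[
\Phi(s)=2\int_{[0,\infty)}\frac{d\tau_F(t)}{(t+s)^3}
\]
is decreasing. Hence $G''\ge\Phi(s)-C_F$ on $(-s,0)$ for $0<s<a/2$, with $C_F$ independent of $s$.

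Let $c_n$ be the Fourier coefficients of $F$ on $(-s,0)$. Then $\sum|c_n|^2=1$. Moreover $\sum|c_n|^{p'}\le A_1$, by Proposition \ref{pro:paley}(i) and weak$^*$ convergence. So $\sup_n|c_n|\ge c_*$, where $c_*=A_1^{-1/(2-p')}$. Lemma \ref{lem:classical}(iii), applied to $G$ minus a linear function, now gives
\[
\Phi(s)\le C_F+64(c_*s)^{-2},\qquad0<s<a/2 .
\]
Therefore, as $y\to0$,
\[
h_F(iy)\le2y\int_{[0,\infty)}\frac{d\tau_F(t)}{(t+y)^2}+O(y)=2y\int_y^\infty\Phi(s)\,ds+O(y)\le128c_*^{-2}+O(y).\qedhere
\]
\end{proof}

Fix an interval $I_0$ with $\tau(\frac12I_0)>0$, and let $K=\max\{1,5K_0,h(I_0)\}$. A dyadic interval $Q$ is called \emph{active} if
\[
\tau(Q)\ge|Q|\qquad\text{and}\qquad h(Q)\le C_0K,
\]
where $C_0$ is the absolute constant found in the next proof.

\begin{lemma}\label{lem:active}
If $I$ is an interval with $h(I)\le K$, then the active intervals contained in $I$ cover a set of measure at least $\tau(\frac12I)/(384K)$. In particular, active intervals exist.
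\end{lemma}

\begin{proof}
We have $\tau(I)\le2K|I|$. Let $\ell$ be the power of two with $|I|/32<\ell\le|I|/16$. Each dyadic interval $J_0$ of length $\ell$ that meets $\frac12I$ satisfies $3J_0\subset I$ and $\tau(3J_0)\le64K|J_0|$. Inside these intervals, select the maximal dyadic $J$ with $\tau(3J)>64K|J|$. Since $\tau$ is singular, its symmetric derivative is infinite $\tau$-almost everywhere. So the selected intervals cover $\tau$-almost all of $\frac12I$. By maximality,
\begin{equation}\label{eq:stop}
\tau(3J')\le128K|J'|\qquad\text{for all dyadic $J'$ with }J\subset J'\subset J_0 .
\end{equation}
In particular, $\sum|J|\ge\tau(\frac12I)/(128K)$.

Summing \eqref{eq:stop} over the ancestors of $J$ shows that the mass in $3J_0$ contributes at most $CK$ to $h(J)$. The remaining mass and the linear term contribute at most $Ch(I)$. These constants are absolute. By Harnack's inequality, $h\le C_0K$ holds for $J$ and for its two dyadic neighbours, with $C_0$ absolute. One of these three intervals has mass at least its length, and so is active. Thus the triples of the maximal active intervals in $I$ cover almost all of $\bigcup J$, which gives the estimate. The last assertion is the case $I=I_0$.
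\end{proof}

Let $0<\kappa,\eps<1$. A dyadic interval $R$ is a \emph{$(\kappa,\eps)$-fork} if there are disjoint intervals $I_1,I_2\subset R$ and a set $Y_R$ with $|Y_R|\le\eps|R|$ such that:
\begin{itemize}
\item[(F1)] for $k=1,2$, the active intervals contained in $I_k$ cover a set of measure at least $\kappa|R|$;
\item[(F2)] $h(x+iy)\le\eps+y/(\kappa|R|)$ for all $x\in(2I_1-I_2)\setminus Y_R$ and $y>0$.
\end{itemize}
Thus $\Theta$ oscillates on $I_1$ and $I_2$, but is nearly constant at small scales around most reflected points. The property is preserved when $\kappa$ decreases or $\eps$ increases.

\begin{lemma}\label{lem:fork}
Let $(Q_j)$ have limit $F$, and let $O$ be a neighbourhood of an endpoint $x_0$ of a gap of $\tau_F$. Then there are $\kappa>0$ and a dyadic interval $R\subset O$, $|R|\le1$, such that for every $\eps$ the interval $Q_j(R)$ is a $(\kappa,\eps)$-fork for all large $j$.
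\end{lemma}

\begin{proof}
We treat a gap lying to the left of $x_0$. Choose a dyadic $R\subset O$ with $|R|\le1$, and $a>0$, so that $(x_0,x_0+a)\subset R$ and $(x_0-a,x_0)$ lies in the gap.

We claim that every interval $(x_0,x_0+a')$ contains a compact interval $I$ with
\begin{equation}\label{eq:side}
h_F(I)<K,\qquad\tau_F(\tfrac12I)>0 .
\end{equation}
By Lemma \ref{lem:limit}(ii), $x_0$ is not an isolated point of $\supp\tau_F$. If the support contains a right neighbourhood of $x_0$, take $I=[x_0+y,x_0+2y]$ with $y$ small. Harnack's inequality gives $h_F(I)\le4h_F(x_0+iy)<K$. Otherwise, endpoints of other gaps accumulate at $x_0$ from the right. We then take a short interval centred at one of them and use Lemma \ref{lem:limit}(ii) there.

Choose $I_2\subset(x_0,x_0+a)$ as in \eqref{eq:side}. Then choose $I_1$ as in \eqref{eq:side}, disjoint from $I_2$, and so close to $x_0$ that $2I_1-I_2$ lies in the interior of a compact interval $J\subset(x_0-a,x_0)$. By \eqref{eq:side} and Lemma \ref{lem:active}, the intervals $Q_j(I_1)$ and $Q_j(I_2)$ satisfy (F1) for some fixed $\kappa$ and all large $j$.

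Let $\tau_j$ be the measure of $\Theta_{Q_j}$, and let $x\in2I_1-I_2$. Since $h(Q_j)$ is bounded, the linear term and the part of $\tau_j$ outside $J$ contribute at most $Cy$ to $-\log|\Theta_{Q_j}(x+iy)|$, with $C$ independent of $j$ and $\eps$. By the maximal theorem, the part in $J$ contributes at most $\eps$ for all $y>0$, unless $x$ lies in a set of measure at most $C\tau_j(J)/\eps$. Since $\tau_j(J)\to0$, we obtain (F2) after decreasing $\kappa$ independently of $\eps$.
\end{proof}

An active interval $Q$ is called \emph{$(\kappa,\eps)$-poor} if the $(\kappa,\eps)$-forks contained in $Q$ cover a set of measure less than $\kappa|Q|$. The following result is the main step.

\begin{proposition}\label{pro:poor}
For every $\kappa\in(0,1)$ there is $\eta\in(0,1)$ such that, in every active interval $Q$, the $(\kappa,\eta)$-poor subintervals cover a set of measure at least $\eta|Q|$.
\end{proposition}

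\begin{proof}
Fix $1<\lambda<\Lambda$, and put $D_vb=b(\cdot+v)-b$. A \emph{test of order $n$} is a functional
\[
\mathcal L(b)=D_{v_0}\cT_{v_1}\cdots\cT_{v_n}b(x).
\]
It is a combination of the values of $b$ at finitely many points, its \emph{nodes}. It annihilates constants, and the moduli of its coefficients have sum at most $2W^n$. We prove the following statement by induction on $n$.

\medskip
$(\mathrm H_n)$ \emph{There is $\eta_n\in(0,1)$ with this property. Let $Q$ be active, and let $N$ be a set with $|N|\le\eta_n|Q|$ that contains every $(\kappa,\eta_n)$-poor subinterval of $Q$. Then some test $\mathcal L$ of order $n$, with nodes in $5Q\setminus N$, satisfies $|\mathcal L(\Theta)|\ge\lambda^n$.}
\medskip

This implies the proposition, with $\eta=\eta_n$ for any $n$ such that $\lambda^n>2A$. Indeed, if the conclusion failed for $Q$, we could take for $N$ the union of the poor subintervals and of the null set where $\Theta$ has no vertical limit. The resulting test would contradict \eqref{eq:test}.

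Any limit $F$ of active intervals has $\tau_F([0,1])\ge1$. By Lemma \ref{lem:limit}(i) and compactness, there is $c>0$ such that both sets $\{\pm\re\Theta>1/2\}$ meet $5Q$ in measure at least $c|Q|$, for every active $Q$. This gives $(\mathrm H_0)$.

Assume $(\mathrm H_n)$. Choose $\gamma>0$ such that
\begin{equation}\label{eq:gamma}
90\gamma<\kappa^2\eta_n,\qquad 2W^{n+1}\gamma\le(\Lambda-\lambda)\lambda^n .
\end{equation}
Let $m_0$ be given by Corollary \ref{cor:compact} for $\eps=\gamma^3$. Choose an integer $L\ge2$ with $40\pi2^{-L}\le\kappa\gamma^3$, and put $r=m_0+L$ and $C_*=(4/\kappa^2)^r$. Finally, choose $\eta=\eta_{n+1}\le\eta_n$ so small that
\begin{equation}\label{eq:eta}
40\pi\eta\le\gamma^3,\qquad18\eta^{1/2}\le\gamma,\qquad13\cdot4^rC_*\eta^{1/4}<1 .
\end{equation}
Below, ``fork'' and ``poor'' refer to the parameters $(\kappa,\eta)$, and for each fork we fix $I_1,I_2,Y_R$. Let $Q$ and $N$ be as in $(\mathrm H_{n+1})$. Set $N_1=N^{[\eta^{1/2}]}$ and $N_2=N_1^{[\eta^{1/4}]}$. By \eqref{eq:max}, $|N_2|\le9\eta^{1/4}|Q|$.

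\smallskip
\noindent\emph{Step 1: a random binary tree.}
Call a dyadic interval \emph{thin} if its active subintervals cover less than the proportion $\kappa^2/2$ of it. Let $Q'$ be active and not poor. Among the maximal forks in $Q'$, discard those contained in a thin subinterval of $Q'$. By (F1), applied inside each maximal thin subinterval, their total length is at most $\kappa|Q'|/2$. So the remaining forks have total length at least $\kappa|Q'|/2$.

For each remaining fork $R$ and $k=1,2$, take the maximal active intervals in $I_k$, and discard those contained in a thin subinterval of $R$. The remaining family $\mathcal F_k(R)$ has total length at least $\kappa|R|/2$.

Choose a remaining fork $R$ at random, and then choose independently $Q_1'\in\mathcal F_1(R)$ and $Q_2'\in\mathcal F_2(R)$. All choices are made with probabilities proportional to length. We call $Q_1',Q_2'$ the children of $Q'$. They have length at most $|R|/2$, and no dyadic interval between a child and $Q'$ is thin. The possible values $Q''$ of a given child are pairwise disjoint, and each has probability at most $4\kappa^{-2}|Q''|/|Q'|$. If $Q'$ is poor, we let both children equal $Q'$.

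Starting from $Q$, perform this construction for $r$ generations, independently in different branches. In each of the $2^r$ leaves $Q_\alpha$, choose independently a uniformly distributed point $x_\alpha$. Each $x_\alpha$ has density at most $C_*/|Q|$, so it belongs to $N_2$ with probability at most $9C_*\eta^{1/4}$.

Suppose that two branches $\alpha,\alpha'$ separate at a fork $R$, with $\alpha$ passing through $I_1$ and $\alpha'$ through $I_2$. Condition on the choices along their common part, up to and including $R$. Then $x_\alpha$ and $x_{\alpha'}$ are independent, with densities at most $C_*/|R|$. Hence $2x_\alpha-x_{\alpha'}\in3R$ also has density at most $C_*/|R|$. If $R\not\subset N_2$, then $|N_1\cap3R|\le3\eta^{1/4}|R|$. In that case $2x_\alpha-x_{\alpha'}$ belongs to $N_1\cup Y_R$ with conditional probability at most $4C_*\eta^{1/4}$.

Note that $x_\alpha\notin N_2$ implies $R\not\subset N_2$. By \eqref{eq:eta}, we can therefore fix an outcome for which
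\begin{equation}\label{eq:outcome}
x_\alpha\notin N_2,\qquad 2x_\alpha-x_{\alpha'}\notin N_1\cup Y_R
\end{equation}
for all $\alpha$ and all such pairs $\alpha,\alpha'$. No interval in this tree is poor, since poor intervals lie in $N$.

\smallskip
\noindent\emph{Step 2: two similar points and their reflection.}
Let $\delta$ be the length of a longest leaf, and let $R_1\supset\dots\supset R_r$ be the forks on its branch. Then $|R_s|\ge2^L\delta$ for $s\le m_0$. For each $s\le m_0$, select a branch that separates from this one at $R_s$. Apply Corollary \ref{cor:compact}(i) to the corresponding $m_0$ points $x_\alpha$. We find two of them, $x$ and $x+v$, with
\begin{equation}\label{eq:same}
\int_{x-3\delta}^{x+3\delta}|\Theta(t+v)-\Theta(t)|^2\,dt\le\gamma^3\delta .
\end{equation}
Their branches separate at a fork $R$ with $|R|\ge2^L\delta$, and we label them so that $x\in I_1$ and $x+v\in I_2$. By \eqref{eq:outcome}, none of $x-v$, $x$, $x+v$ is in $N_1$, and (F2) gives $h(x-v+i\delta)\le\eta+2^{-L}/\kappa$. With $c=\Theta(x-v+i\delta)$, formula \eqref{eq:var} yields
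\begin{equation}\label{eq:flat}
\int_{x-3\delta}^{x+3\delta}|\Theta(t-v)-c|^2\,dt\le10\pi\delta(1-|c|^2)\le20\pi\delta(\eta+2^{-L}/\kappa)\le\gamma^3\delta .
\end{equation}

\smallskip
\noindent\emph{Step 3: the new test.}
Let $N'$ be the set of $t\in[x-3\delta,x+3\delta]$ for which one of $t-v$, $t$, $t+v$ lies in $N$, or
\[
|\Theta(t+v)-\Theta(t)|>\gamma,\qquad\text{or}\qquad|\Theta(t-v)-c|>\gamma .
\]
By \eqref{eq:same}, \eqref{eq:flat} and the definition of $N_1$,
\[
|N'|\le18\eta^{1/2}\delta+2\gamma\delta\le3\gamma\delta .
\]
Let $J$ be the dyadic interval of length $\delta$ containing $x$. It lies between the leaf of $x$ and $Q$, so it is not thin. On the other hand, \eqref{eq:max} and \eqref{eq:gamma} give
\[
\bigl|(N')^{[\eta_n/5]}\bigr|\le45\gamma\delta/\eta_n<\kappa^2\delta/2 .
\]
Thus some active $Q'\subset J$ is not contained in $(N')^{[\eta_n/5]}$, and then $|N'\cap5Q'|\le\eta_n|Q'|$. Every $(\kappa,\eta_n)$-poor subinterval of $Q'$ is $(\kappa,\eta)$-poor, and so lies in $N'\cap5Q'$.

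By $(\mathrm H_n)$, there is a test $\mathcal L$ of order $n$, with nodes in $5Q'\setminus N'$, such that $|\mathcal L(\Theta)|\ge\lambda^n$. Since $5Q'\subset[x-3\delta,x+3\delta]$, each node $t$ satisfies
\[
|\cT_v\Theta(t)-\Lambda\Theta(t)-w_{-1}c|\le W\gamma .
\]
As $\mathcal L$ annihilates constants, \eqref{eq:gamma} gives
\[
|\mathcal L(\cT_v\Theta)|\ge\Lambda\lambda^n-2W^{n+1}\gamma\ge\lambda^{n+1}.
\]
The functional $\mathcal L\circ\cT_v$ is a test of order $n+1$ whose nodes avoid $N$. They are within distance $3\delta<|Q|$ of $3Q$, and hence lie in $5Q$. This proves $(\mathrm H_{n+1})$.
\end{proof}

We now find intervals in which forks are scarce for many parameters at once. Define recursively
\[
\kappa_\nu=8^{-\nu}\eps_1\cdots\eps_{\nu-1},\qquad\nu\ge1,
\]
where $\eps_\nu$ is the number $\eta$ given by Proposition \ref{pro:poor} for $\kappa=\kappa_\nu$. Let $E_\nu(Q)$ be the union of the $(\kappa_\nu,\eps_\nu)$-forks contained in $Q$.

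\begin{corollary}\label{cor:nest}
For each $j\ge1$ there is an active interval $Q_j$ such that
\begin{equation}\label{eq:scarce}
|E_\nu(Q_j)|\le4^{-\nu}|Q_j|,\qquad1\le\nu\le j .
\end{equation}
\end{corollary}

\begin{proof}
For $1\le s\le j+1$, put
\[
\rho_s(Q)=\frac1{\eps_1\cdots\eps_{s-1}}\sum_{\nu=s}^j4^\nu\frac{|E_\nu(Q)|}{|Q|} .
\]
Let $Q$ be active and $s\le j$. Its maximal $(\kappa_s,\eps_s)$-poor subintervals $Q'$ are disjoint, have total length at least $\eps_s|Q|$, and satisfy $E_\nu(Q')\subset E_\nu(Q)\cap Q'$. Averaging over them, we find one with
\[
\rho_s(Q')\le\frac{4^s\kappa_s}{\eps_1\cdots\eps_{s-1}}+\rho_{s+1}(Q)=2^{-s}+\rho_{s+1}(Q).
\]
Start with any active interval, for which $\rho_{j+1}=0$, and apply this for $s=j,j-1,\dots,1$. The last interval has $\rho_1\le1$.
\end{proof}

\section{Inner functions in $M_p(\R)$ and in $\mathcal M_p$}\label{sec:main}

The intervals just constructed violate the conclusion of Proposition \ref{pro:flip}.

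\begin{proposition}\label{pro:dense}
Assume \eqref{eq:standing}, let $Q_j$ be as in Corollary \ref{cor:nest}, and put $\Theta_j=\Theta_{Q_j}$. For every arc $\Gamma$, all $d\ge0$ and $0<\theta<1/8$, and all sequences $\xi_j\in\R^d$ and $x_j\in[1/4,3/4]$, the sets
\[
Z_j=(x_j+\cB(\xi_j,\theta))\cap\Theta_j^{-1}\Gamma
\]
satisfy $\liminf_j|Z_j|>0$.
\end{proposition}

\begin{proof}
We use induction on $d$. Suppose that $|Z_j|\to0$ along a subsequence. We pass to further subsequences without changing notation.

\smallskip
\noindent\emph{Case 1: $(\xi_j)$ is bounded.} This includes $d=0$. We may assume that $(Q_j)$ has a limit $F$, and that the sets $x_j+\cB(\xi_j,\theta)$ contain a fixed open interval $O\subset(0,1)$. Since $\tau_F([0,1])\ge1$ and endpoints of gaps carry no mass, $\supp\tau_F$ meets $(0,1)$.

Suppose that a gap had an endpoint in $(0,1)$. Lemma \ref{lem:fork} would give $\kappa$ and $R\subset(0,1)$. For $\nu$ with $\kappa_\nu\le\kappa$ and $4^{-\nu}<|R|$, we would have $Q_j(R)\subset E_\nu(Q_j)$ for large $j$, contrary to \eqref{eq:scarce}. Hence $\supp\tau_F\supset(0,1)$, and Lemma \ref{lem:limit}(i) contradicts $|Z_j|\to0$.

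\smallskip
\noindent\emph{Case 2: $|\xi_j|\to\infty$.} Choose powers of two $\delta_j$ with $1\le\delta_j|\xi_j|<2$. We may assume that $\delta_j\xi_j\to\omega\ne0$. The closure $H$ of $\R\omega$ in $\R^d/\Z^d$ is a subtorus of positive dimension. It is the kernel of a surjective homomorphism onto $\R^{d'}/\Z^{d'}$, where $d'<d$, given by an integer matrix $q$. By compactness, there are $0<\theta'<\theta/2$ and $T>0$ such that
\begin{equation}\label{eq:torus}
\|qu\|<\theta'\quad\Longrightarrow\quad\|u+t\omega\|<\theta/2\ \text{ for some }|t|\le T .
\end{equation}
Choose an arc $\Gamma'$ with $\overline{\Gamma'}\subset\Gamma$. By the induction hypothesis, there is $\rho>0$ such that
\[
Z_j'=(x_j+\cB(q\xi_j,\theta'))\cap\Theta_j^{-1}\Gamma'\subset[1/8,7/8]
\]
has measure at least $\rho$ for large $j$.

Define $E_{\nu,j}\subset[0,1)$ by $Q_j(E_{\nu,j})=E_\nu(Q_j)$. For $s\in\mathbb N$ put
\[
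X_j=\bigcup_{\nu=s}^jE_{\nu,j}^{[2^{-\nu}]}\ \cup\ \Bigl\{x\in[0,1]:\sup_{0<y\le1}h_{\Theta_j}(x+iy)>2^s\Bigr\}.
\]
By \eqref{eq:scarce}, the bound $h(Q_j)\le C_0K$ and the maximal theorem, $|X_j|\le C2^{-s}$. Fix $s$ so that $|X_j|<\rho/4$. Choose $t_j\to0^+$ with $|Z_j|/t_j\to0$. For large $j$ there is then a point
\[
a_j\in Z_j'\setminus\bigl(X_j\cup Z_j^{[t_j]}\bigr)
\]
whose dyadic interval $J_j$ of length $\delta_j$ satisfies $|Z_j'\cap J_j|\ge\rho\delta_j/4$. Indeed, the points of $Z_j'$ failing this last condition have measure at most $\rho/4$.

Let $\widetilde Q_j=Q_j(J_j)$ and $\widetilde\Theta_j=\Theta_{\widetilde Q_j}$. Let $\tilde a_j\in[0,1)$ correspond to $a_j$ when $J_j$ is rescaled to $[0,1)$. Since $a_j\notin X_j$, the numbers $h(\widetilde Q_j)$ are bounded. We may assume that $(\widetilde Q_j)$ has a limit $F$ and that $\tilde a_j\to a$. Then $h_F(a+iy)\le2^s$ for all $y>0$, so $\beta_F=0$.

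Suppose that a gap of $\tau_F$ has an endpoint, and take $\kappa$ and $R$ from Lemma \ref{lem:fork}. For each $\nu$ with $\kappa_\nu\le\kappa$, we have $J_j(R)\subset E_{\nu,j}$ for large $j$. The interval $J_j(R)$ occupies a fixed proportion of an interval containing $a_j$. For $\nu$ large enough this forces $a_j\in X_j$, which is false. Consequently, $\supp\tau_F$ is either $\R$ or empty.

Apply \eqref{eq:torus} to $u=(a_j-x_j)\xi_j$. We may assume that the resulting numbers $t$ converge to some $t_*$. After rescaling $J_j$ to $[0,1)$, the sets $x_j+\cB(\xi_j,\theta)$ then contain a fixed bounded open interval $O$ around $a+t_*$. Since $a_j\notin Z_j^{[t_j]}$, it follows that
\begin{equation}\label{eq:hole}
|O\cap\widetilde\Theta_j^{-1}\Gamma|\longrightarrow0 .
\end{equation}
If $\supp\tau_F=\R$, this contradicts Lemma \ref{lem:limit}(i). If $\tau_F=0$, then $F$ is a unimodular constant $c$, and $\widetilde\Theta_j\to c$ in $L^2_{\mathrm{loc}}(\R)$ by \eqref{eq:var}. Since $\widetilde\Theta_j\in\Gamma'$ on a subset of $[0,1)$ of measure at least $\rho/4$, we get $c\in\overline{\Gamma'}\subset\Gamma$. This again contradicts \eqref{eq:hole}.
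\end{proof}

\begin{theorem}\label{th:line}
Let $1<p<\infty$, $p\ne2$. A zero-free inner function $\Theta$ on $\Cp$ belongs to $M_p(\R)$ if and only if $\Theta(z)=ce^{i\beta z}$ with $|c|=1$ and $\beta\ge0$.
\end{theorem}

\begin{proof}
The functions $e^{i\beta x}$ are symbols of translations. Conversely, let $\Theta\in M_p(\R)$. By duality we may take $p>2$, and we put $A=\|\Theta\|_{M_p}$. If $\tau_\Theta\ne0$, then \eqref{eq:standing} holds, and Propositions \ref{pro:flip} and \ref{pro:dense} contradict each other. So $\tau_\Theta=0$, and \eqref{eq:herglotz} gives the result.
\end{proof}

The theorem can be localized.

\begin{theorem}\label{th:local}
Let $1<p<\infty$, $p\ne2$, and let $\Theta\in M_p(\R)$ be inner on $\Cp$. Then $\Theta$ continues analytically across every point $x_0\in\R$ that is not a limit of its zeros.
\end{theorem}

\begin{proof}
Again we may take $p>2$. Write $\Theta=B\Theta_0$, where $B$ is a Blaschke product and $\Theta_0$ is zero-free and inner, with measure $\tau$. We must show that $x_0\notin\supp\tau$.

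First, $\supp\tau$ contains no interval. Otherwise, after an affine change of variable, it contains $[0,1]$. Apply Proposition \ref{pro:flip} to the constant sequence $\Theta$, and pass to a subsequence along which $x_j$ converges. We obtain an open interval $O\subset(0,1)$ and an arc $\Gamma$ with $|O\cap\Theta^{-1}\Gamma|=0$. By \eqref{eq:arc},
\[
1-|\Theta_0(z)|\le1-|\Theta(z)|\le C_\Gamma P_z(\R\setminus O).
\]
This gives $\tau(O)=0$, a contradiction.

We can therefore choose $a<x_0<b$ outside $\supp\tau$ so that $B$ is analytic across $[a,b]$. Put
\[
\Theta_1(z)=\exp\Bigl(i\int_a^b\frac{d\tau(t)}{t-z}\Bigr),\qquad\Theta_2=\Theta/\Theta_1 .
\]
The function $\Theta_2$ is smooth and unimodular on $(a,b)$. Let $\chi\in C_c^\infty(a,b)$ equal one near the compact set $[a,b]\cap\supp\tau$. Almost everywhere on $\R$,
\[
\Theta_1=(\chi\overline{\Theta_2})\,\Theta+(1-\chi)\Theta_1 .
\]
Both $\chi\overline{\Theta_2}$ and $(1-\chi)\Theta_1$ are smooth and of bounded variation, since $\Theta_1'(x)=O(x^{-2})$ at infinity. Hence $\Theta_1\in M_p(\R)$, and Theorem \ref{th:line} gives $\tau([a,b])=0$.
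\end{proof}

We can now answer the question stated in the Introduction.

\begin{theorem}\label{th:disc}
Let $1<p<\infty$, $p\ne2$. If an inner function $BS_\sigma$ belongs to $\mathcal M_p$, then every point of $\supp\sigma$ is a limit of zeros of $B$. In particular, $\mathcal M_p$ contains no singular inner function.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:transfer}, the inner function $\Theta(z)=(BS_\sigma)(e^{2\pi iz})$ belongs to $M_p(\R)$. If $\zeta_0=e^{2\pi ix_0}$ is not a limit of zeros of $B$, then $x_0$ is not a limit of zeros of $\Theta$. By Theorem \ref{th:local}, $BS_\sigma$ continues analytically across $\zeta_0$. Hence $\zeta_0\notin\supp\sigma$.
\end{proof}

\begin{corollary}
Let $1<p<\infty$, $p\ne2$. A nonconstant inner function $u\in\mathcal M_p$ takes every value $w$ with $|w|<1/\|u\|_{\mathcal M_p}$.
\end{corollary}

\begin{proof}
A Neumann series shows that the nonconstant inner function $(u-w)/(1-\bar wu)$ belongs to $\mathcal M_p$. By Theorem \ref{th:disc} it has a zero.
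\end{proof}

\section{Final remarks}

Functions in $\mathcal M_1$ are continuous on $\overline\D$. Theorem \ref{th:disc} therefore shows that, for $1\le p<\infty$, a singular inner function multiplies $\ell^p_A$ exactly when $p=2$. The proof of Theorem \ref{th:line} uses the multiplier property only through Proposition \ref{pro:paley} and inequality \eqref{eq:test}.

Theorem \ref{th:disc} does not decide which singular factors can occur in an inner multiplier whose zeros accumulate on all of $\supp\sigma$, and it does not describe the Blaschke products in $\mathcal M_p$. Since the argument relies on compactness, it also gives no rate at which the norm of $S_\sigma(rz)$ in $\mathcal M_p$ grows as $r\to1^-$. It would be interesting to find the slowest possible growth.

\end{document}
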